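\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sCAR}{\mathrm{sCAR}(\cH,\fA)}
\newcommand{\dP}{\boldsymbol{\partial}_{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

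\begin{document}

\title{Generating Functions of Weakly Interacting Fermions -- Short Proofs of
the Berezin Representation and of the Covariance Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Aza, Bru, de Siqueira Pedra and
M\"{u}ssnich that moment generating functions of fermionic Gibbs states are
limits of Gaussian Berezin integrals whose covariances satisfy a sharp Pfaffian
bound and are summable. The representation follows by comparing the entries of
two Pfaffians, and the Pfaffian bound by writing one positive matrix as an
integral of nested projections. A single Dyson equation gives summability, both
with and without a spectral gap. Neither gauge nor translation invariance is
assumed. The argument also removes a hypothesis on basis projections and
improves the dependence on the temperature and on the gap.\bigskip

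\noindent\textbf{Keywords:} Berezin integral, Wick rule, Pfaffian bound,
lattice fermions, large deviations.\bigskip

\noindent\textbf{AMS Subject Classification:} 81T08, 82B10, 15A75
\end{abstract}

\tableofcontents

\section{Introduction}

This note simplifies the foundations of the approach to large deviations of
weakly interacting fermions developed in \cite{ABPM}. The object of interest is
the logarithmic moment generating function
\begin{equation}
\mathrm{J}(s)\doteq\frac{1}{|\Lambda|}\ln
\frac{\tr(\e^{-\beta\mathbf{H}}\e^{sK})}{\tr(\e^{-\beta\mathbf{H}})}
\label{J}
\end{equation}
of an even observable $K$ supported in a box $\Lambda$. The Hamiltonian
$\mathbf{H}$ is the sum of a quadratic part and an even interaction. The main
result of \cite{ABPM} has three parts:
\begin{itemize}
\item[(A)] After normalization by the free partition function, the traces in
(\ref{J}) are limits of Gaussian Berezin integrals in discrete time.
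\item[(B)] Pfaffians of the corresponding covariances obey a sharp bound,
uniformly in all parameters.
\item[(C)] These covariances are summable, uniformly at low temperature if the
one-particle Hamiltonian has a gap.
\end{itemize}
Properties (B) and (C) are the usual inputs of fermionic tree expansions.

We first recall the related work. In 2002, Gallavotti, Lebowitz and Mastropietro
\cite{GLM} studied large deviations of the particle density by Berezin integrals
and a multiscale decomposition. In 2008, de Siqueira Pedra and Salmhofer
\cite{PS} bounded determinants of time-ordered covariances without any such
decomposition, and Salmhofer \cite{S} gave a streamlined derivation of the
functional integral from the product and trace formulas for Grassmann symbols.
Two years later, Kashima \cite{K} obtained a functional integral by discretizing
the perturbation series.

In 2017, Bru and de Siqueira Pedra \cite{BP} found the sharp determinant
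constant, which is $1$, by non-commutative H\"{o}lder inequalities. The
elementary proof of De Roeck and Salmhofer \cite{RS} gives the constant $2$. More
recently, determinant and Pfaffian bounds in continuous time have been used for
the classical simulation of weakly interacting fermions \cite{C,HZL}.

The proof of (A)--(C) in \cite{ABPM} dates from 2021. It realizes the self-dual
CAR algebra inside the Grassmann algebra by means of a ``circle'' product, defined
by a Berezin integral, and develops the calculus of this product to obtain a trace
formula. Part (B) then uses H\"{o}lder inequalities for Schatten norms. Part (C)
uses the Combes--Thomas resolvent estimate \cite{CT}, a lemma of Aizenman and Graf
\cite{AG}, and two contour integrals, one for each regime. We need none of these
tools. They are replaced by three observations:
\begin{itemize}
\item The inverse of the antiperiodic time derivative has entries $\pm1/2$. Its
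Wick contractions are therefore those of the tracial state, and this \emph{is}
the trace formula. No product of symbols has to be constructed.
\item Only one positive matrix occurs in the traces to be estimated. Its spectral
projections are nested, which gives (B) with the sharp constant.
\item Conjugating the imaginary-time Green function by an exponential weight
perturbs its equation of motion by a small operator. The resulting Dyson equation
gives (C) in both regimes at once.
\end{itemize}

\begin{remark}[Sources of the arguments]\mbox{}\newline
The Wick rules of Lemma \ref{wick} are classical \cite{FKT,G} and are proved here
for completeness. A comparison of Wick expansions also underlies \cite{K}, and the
relation between the Berezin and Clifford expectations of a single element is
discussed in \cite{R}. Lemma \ref{inverse} is the non-autonomous form of a
computation in \cite{S}. Lemma \ref{layers} is a case of Fan's extension \cite{F}
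of von Neumann's trace inequality, and its proof is the familiar summation by parts.
Writing the Pfaffian as a trace, and absorbing interpolation matrices in a tensor
product, are taken from \cite{BP,ABPM}. Conjugation by weights is the idea of
\cite{CT}.
\end{remark}

Parts (A), (B) and (C) are Theorems \ref{FK}, \ref{pfaffian} and \ref{summable},
the last being completed by Corollary \ref{scaling}. They contain the six
statements listed as main results in \cite{ABPM}, namely Theorems 4.6, 5.11, 5.13
and Corollaries 4.8, 5.2, 5.3 there. No result of \cite{ABPM} is used in the
proofs.\medskip

\noindent The note is divided as follows:
\begin{itemize}
\item Section \ref{sec2} fixes the algebraic setting and recalls the Wick rules.
\item Section \ref{sec3} proves the trace formula and (A).
\item Section \ref{sec4} proves (B) and (C).
\end{itemize}

\begin{notation}\mbox{}\newline
Scalar products are antilinear in the first argument, and operators carry the
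operator norm. We write $\Pf[M_{ij}]_{i<j}$ for the Pfaffian of the
skew-symmetric matrix with the given entries above the diagonal. It is $0$ for
odd size and $1$ for size zero.
\end{notation}

\section{Self-dual CAR Algebra and Grassmann Algebra}\label{sec2}

\subsection{Self-dual CAR Algebra and Normal Ordering}

Let $\cH$ be a complex Hilbert space of finite even dimension with an antiunitary
involution $\fA$. Put $\bar\varphi\doteq\fA\varphi$ and
$(\varphi,\chi)\doteq\langle\bar\varphi,\chi\rangle$. This form is bilinear and
symmetric. The self-dual CAR algebra $\sCAR$ \cite{A} is the unital
$C^{\ast}$-algebra generated by elements $b(\varphi)$, linear in $\varphi\in\cH$,
with
\begin{equation}
b(\varphi)^{\ast}=b(\bar\varphi)\ ,\qquad
b(\varphi)b(\chi)+b(\chi)b(\varphi)=(\varphi,\chi)\ . \label{CAR}
\end{equation}
The generators of \cite{ABPM} are $\B(\varphi)\doteq b(\varphi)^{\ast}$. By
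(\ref{CAR}), $\|b(\varphi)\|\leq\|\varphi\|$. The algebra is a full matrix algebra
of dimension $2^{\dim\cH}$, and its normalized trace $\tr$ vanishes on products of
an odd number of generators.

A \emph{basis projection} is an orthogonal projection $P$ with
$\fA P\fA=P^{\perp}\doteq1-P$. The form $(\cdot,\cdot)$ vanishes on its range
$\fh_P$ and on $\fh_P^{\perp}$. An operator $Z$ is \emph{self-dual} if
$Z^{\ast}=-\fA Z\fA$, that is, if $(\varphi,Z\chi)=-(Z\varphi,\chi)$. We say that
$P$ \emph{diagonalizes} $Z$ if the two commute.

A \emph{self-dual Hamiltonian} is a self-adjoint self-dual operator $H$. It is
always diagonalized by some basis projection. Indeed, $\fA$ exchanges its positive
and negative spectral subspaces, so $\ker H$ has an orthonormal basis
$f_1,\dots,f_{2r}$ fixed by $\fA$, and one can adjoin the vectors
$f_{2j-1}+if_{2j}$ to the positive subspace. If $\{\psi_j\}_{j\in J}$ is an
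orthonormal basis of $\fh_P$ with $H\psi_j=\lambda_j\psi_j$, then
$H\bar\psi_j=-\lambda_j\bar\psi_j$. The bilinear element
$\langle\B,H\B\rangle\doteq\sum_{i\in I}b(\bar\psi_i)b(H\psi_i)$, where
$\{\psi_i\}_{i\in I}$ is any orthonormal basis of $\cH$, thus satisfies
\begin{equation}
\tfrac12\langle\B,H\B\rangle=\sum_{j\in J}\lambda_j
\left(\mathfrak{n}_j-\tfrac12\right),\qquad
\mathfrak{n}_j\doteq b(\bar\psi_j)b(\psi_j)\ . \label{bilinear}
\end{equation}
The $\mathfrak{n}_j$ are commuting orthogonal projections.

Let $\wedge\cH$ be the Grassmann algebra generated by $\cH$. Products and
exponentials of its elements always refer to the exterior product.

\begin{definition}[Normal ordering]\mbox{}\newline
Given a basis projection $P$, let $\cN:\wedge\cH\to\sCAR$ be the linear map with
$\cN(1)=1$ and $\cN(\varphi_1\cdots\varphi_r)\doteq b(\varphi_1)\cdots b(\varphi_r)$
whenever the list $\varphi_1,\dots,\varphi_r$ consists of vectors of
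$\fh_P^{\perp}$ followed by vectors of $\fh_P$.
\end{definition}

The map is well defined because the generators anticommute within each of the two
groups. It preserves parity and is onto by (\ref{CAR}), hence bijective by
dimension. Its inverse is the map $\varkappa_P$ of \cite{ABPM}, which we use only
as a \emph{linear} map. The definition gives
\begin{equation}
\cN(\xi\,\xi'\,\zeta)=\cN(\xi)\,\cN(\xi')\,\cN(\zeta)\ ,\qquad
\xi\in\wedge\fh_P^{\perp},\quad\xi'\in\wedge\cH,\quad\zeta\in\wedge\fh_P\ .
\label{outside}
\end{equation}

\subsection{Gaussian Berezin Integrals and Wick Rules}

The Berezin integral $\int_P\xi$ is the coefficient in $\xi\in\wedge\cH$ of the
top monomial $\prod_{j\in J}\bar\psi_j\psi_j$, where $\{\psi_j\}_{j\in J}$ is an
orthonormal basis of $\fh_P$. For a self-dual operator $Z$ diagonalized by $P$, put
\[
q(Z)\doteq\frac12\sum_{i\in I}\bar\psi_i\wedge Z\psi_i
=\sum_{j\in J}\bar\psi_j\wedge Z\psi_j\ .
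\]
This is $\frac12\langle\cH,Z\cH\rangle$ in the notation of \cite{ABPM}. Since
$\e^{q(Z)}=\prod_{j}(1+\bar\psi_j\wedge Z\psi_j)$, we have
$\int_P\e^{q(Z)}=\det(Z|_{\fh_P})$. If $Z$ is invertible, the \emph{Gaussian
Berezin integral} with covariance $C=Z^{-1}$ is
\[
\int\dd\mu_C\,\xi\doteq\frac{\int_P\e^{q(Z)}\xi}{\int_P\e^{q(Z)}}\ .
\]

\begin{lemma}[Wick rules]\label{wick}\mbox{}\newline
For all $\varphi_1,\dots,\varphi_r\in\cH$,
\[
\int\dd\mu_C\,\varphi_1\cdots\varphi_r=\Pf\big[(\varphi_i,C\varphi_j)\big]_{i<j}\ ,
\qquad
\tr\big(b(\varphi_1)\cdots b(\varphi_r)\big)
=\Pf\big[\tfrac12(\varphi_i,\varphi_j)\big]_{i<j}\ .
\]
\end{lemma}

\begin{proof}
All terms vanish for odd $r$. For even $r$, it suffices to check that each
left-hand side obeys the row expansion
$\Pf M=\sum_{j\geq2}(-1)^jM_{1j}\Pf M_{\hat1\hat\jmath}$.

Let $\delta_\chi$ be the antiderivation of $\wedge\cH$ with
$\delta_\chi\varphi=(\chi,\varphi)$. It lowers degrees, so
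$\int_P\delta_\chi(\e^{q(Z)}\xi)=0$. Self-duality gives $\delta_\chi q(Z)=Z\chi$.
Taking $\chi=C\varphi_1$ and $\xi=\varphi_2\cdots\varphi_r$, we get
$\int\dd\mu_C\,\varphi_1\xi=-\int\dd\mu_C\,\delta_{C\varphi_1}\xi$. This is the
row expansion, as $-(C\varphi_1,\varphi_j)=(\varphi_1,C\varphi_j)$.

For the trace, move $b(\varphi_1)$ to the right end by (\ref{CAR}) and bring it
back by cyclicity. The original trace reappears with a minus sign, and solving for
it gives the row expansion with the factor $1/2$.
\end{proof}

\section{Berezin Representation of Generating Functions}\label{sec3}

\subsection{The Covariance in Discrete Time}

Fix a basis projection $P$ and $m\in\mathbb{N}$. Let $e_0,\dots,e_{m-1}$ be the
canonical basis of $\mathbb{C}^m$, and put
$\mathfrak{H}^{(m)}\doteq\mathbb{C}^m\otimes\cH$ and
$\varphi^{(k)}\doteq e_k\otimes\varphi$. We let $\fA$ and $P$ act on each copy of
$\cH$. For $\xi\in\wedge\cH$, denote by $\xi^{(k)}$ its $k$th copy in
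$\wedge\mathfrak{H}^{(m)}$, and put
$\varkappa_P^{(k)}(A)\doteq\varkappa_P(A)^{(k)}$. The antiperiodic derivative on
$\mathbb{C}^m$ and its self-dual version are
\[
(\partial f)(k)\doteq f(k)-f(k+1)\quad\text{with}\quad f(m)\doteq-f(0)\ ,\qquad
\dP\doteq\partial\otimes P-\partial^{\ast}\otimes P^{\perp}\ .
\]
The antiperiodic shift has characteristic polynomial $z^m+1$, so $\det\partial=2$.
We regard an operator $C$ on $\mathfrak{H}^{(m)}$ as a matrix of operators
$C(k,l)$ on $\cH$.

\begin{lemma}[Explicit covariance]\label{inverse}\mbox{}\newline
Let $H$ be a self-dual Hamiltonian diagonalized by $P$, $1\leq n\leq m$ and
$\tau>0$ with $\tau\|H\|<1$. Then $\dP+\tau\mathbf{1}[k<n]\otimes H$ has a
self-dual inverse $C$ commuting with $P$. With
$Q_k\doteq(1+\tau H)^{\min\{k,n\}}$,
\begin{equation}
C(k,l)=Q_kQ_{l+1}^{-1}\left(\frac{Q_m}{1+Q_m}-\mathbf{1}[k>l]\right)
\qquad\text{on }\fh_P\ . \label{Ckl}
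\end{equation}
In particular, on $\fh_P$, $\dP^{-1}(k,l)$ equals $1/2$ for $k\leq l$ and $-1/2$
for $k>l$.
\end{lemma}

\begin{proof}
On $\mathbb{C}^m\otimes\fh_P$ the operator maps $f$ to
$k\mapsto Q_{k+1}Q_k^{-1}f(k)-f(k+1)$. Read as a function of $k\in\{0,\dots,m\}$,
the right-hand side of (\ref{Ckl}) satisfies $f(m)=-f(0)$ and is mapped to
$\delta_{k,l}$. Invertibility on $\mathbb{C}^m\otimes\fh_P^{\perp}$ follows by
self-duality.
\end{proof}

\subsection{Traces as Gaussian Berezin Integrals}

\begin{theorem}[Trace formula]\label{trace}\mbox{}\newline
For all $A_0,\dots,A_{m-1}\in\sCAR$,
\[
\tr(A_0\cdots A_{m-1})
=\int\dd\mu_{\dP^{-1}}\prod_{k=0}^{m-1}\varkappa_P^{(k)}(A_k)
=2^{-\dim\cH/2}\int_P\e^{q(\dP)}\prod_{k=0}^{m-1}\varkappa_P^{(k)}(A_k)\ ,
\]
the factors being ordered by increasing $k$.
\end{theorem}

\begin{proof}
The second equality follows from $\det\partial=2$. For the first, we may assume by
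linearity that each $A_k$ is a normally ordered monomial. The integrand is then
$\varphi_1^{(k_1)}\cdots\varphi_r^{(k_r)}$, where $k_1\leq\dots\leq k_r$ and, at
equal times, vectors of $\fh_P^{\perp}$ precede those of $\fh_P$. Moreover,
$A_0\cdots A_{m-1}=b(\varphi_1)\cdots b(\varphi_r)$. By Lemma \ref{wick}, it
suffices to show that
\[
\big(\varphi_i^{(k_i)},\dP^{-1}\varphi_j^{(k_j)}\big)=\tfrac12(\varphi_i,\varphi_j)\ ,
\qquad i<j\ .
\]
Both sides vanish if the two vectors lie in the same subspace. If
$\varphi_i\in\fh_P^{\perp}$ and $\varphi_j\in\fh_P$, use Lemma \ref{inverse} and
$k_i\leq k_j$. In the remaining case $k_i<k_j$. By skew-symmetry and Lemma
\ref{inverse}, the left-hand side is then
$-(\varphi_j,\dP^{-1}(k_j,k_i)\varphi_i)=\frac12(\varphi_j,\varphi_i)$.
\end{proof}

\subsection{Feynman--Kac Formula}

From now on $\beta>0$, $\tau\doteq\beta/n$ and
$m=n_\beta\doteq n+\lfloor n/\beta\rfloor$. For $n>\beta\|H\|$, we denote the
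covariance of Lemma \ref{inverse} by $C_{H,P}^{(n)}$. Its inverse has the
quadratic form
\begin{equation}
q\big((C_{H,P}^{(n)})^{-1}\big)=q(\dP)+\tau\sum_{k<n}q(H)^{(k)}\ .
\label{action}
\end{equation}

\begin{theorem}[Generating functions as Berezin integrals]\label{FK}\mbox{}\newline
Let $\mathbf{H},W,K\in\sCAR$ be even and $s\in\mathbb{C}$. For $A\in\sCAR$, put
\[
\mathcal{W}_A^{(n)}\doteq\tau s\sum_{k=n}^{n_\beta-1}\varkappa_P^{(k)}(K)
-\tau\sum_{k=0}^{n-1}\varkappa_P^{(k)}(A)\ .
\]
\emph{(i)} For every basis projection $P$,
\[
\tr\big(\e^{-\beta\mathbf{H}}\e^{sK}\big)
=2^{-\dim\cH/2}\lim_{n\to\infty}\int_P\e^{q(\dP)}\,\e^{\mathcal{W}_{\mathbf{H}}^{(n)}}\ .
\]
\emph{(ii)} For every self-dual Hamiltonian $H$ and every basis projection $P$
diagonalizing it,
\[
\frac{\tr\big(\e^{\beta(\frac12\langle\B,H\B\rangle-W)}\e^{sK}\big)}
{\tr\big(\e^{\frac\beta2\langle\B,H\B\rangle}\big)}
=\lim_{n\to\infty}\int\dd\mu_{C_{H,P}^{(n)}}\,\e^{\mathcal{W}_W^{(n)}}\ .
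\]
\end{theorem}

\begin{proof}
(i) Let $Y_A\doteq\cN(\e^{\tau\varkappa_P(A)})$. Even Grassmann elements commute,
so Theorem \ref{trace} identifies the $n$th term on the right with
$\tr(Y_{-\mathbf{H}}^{\,n}Y_{sK}^{\lfloor n/\beta\rfloor})$. Since $\cN$ is linear,
$Y_A=\e^{\tau A}+\mathcal{O}(\tau^2)$. By telescoping,
$Y_A^r=\e^{r\tau A}+\mathcal{O}(\tau)$ as long as $r\tau$ stays bounded. It
remains to note that $n\tau=\beta$ and $\lfloor n/\beta\rfloor\tau\to1$.

(ii) By (\ref{bilinear}), $\frac12\langle\B,H\B\rangle$ differs from $\cN(q(H))$
by a constant, which cancels in the quotient. Apply (i) to
$\mathbf{H}=W-\cN(q(H))$, divide by the case $W=K=0$, and use (\ref{action}).
\end{proof}

For self-adjoint $W,K$ and real $s$, the limit in (ii) is positive. Taking its
logarithm at $s$ and at $0$ expresses (\ref{J}) as a limit of logarithms of
Gaussian Berezin integrals.

\section{Bounds on the Covariance}\label{sec4}

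\subsection{Sharp Pfaffian Bounds}

\begin{lemma}[A trace inequality]\label{layers}\mbox{}\newline
For square matrices $T\geq0$ and $U_1,\dots,U_n$ of the same size,
\[
|\tr(TU_1\cdots TU_n)|\leq\tr(T^n)\prod_{j=1}^n\|U_j\|\ .
\]
\end{lemma}

\begin{proof}
Write $T=\int_0^\infty E_x\,\dd x$ with $E_x\doteq\mathbf{1}[T>x]$. For
$x=\max_jx_j$, cyclicity and the bound $|\tr(E_xU)|\leq\tr(E_x)\|U\|$ give
\[
|\tr(E_{x_1}U_1\cdots E_{x_n}U_n)|\leq\tr(E_x)\prod_j\|U_j\|
=\tr(E_{x_1}\cdots E_{x_n})\prod_j\|U_j\|\ .
\]
Integrate over $x_1,\dots,x_n$.
\end{proof}

\begin{theorem}[Pfaffian bounds]\label{pfaffian}\mbox{}\newline
Let $P$ diagonalize the self-dual Hamiltonian $H$, let $n>\beta\|H\|$, and let
$\mathfrak{M}\geq0$ be a real $p\times p$ matrix. For all $N\in\mathbb{N}$,
$\varphi_i\in\cH$, $k_i\in\{0,\dots,n_\beta-1\}$ and $j_i\in\{1,\dots,p\}$, where
$i=1,\dots,2N$,
\begin{align*}
\Big|\Pf\Big[\mathfrak{M}_{j_i,j_l}
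\big(\varphi_i^{(k_i)},C_{H,P}^{(n)}\varphi_l^{(k_l)}\big)\Big]_{i<l}\Big|
&\leq\prod_{i=1}^{2N}\big(\|P\varphi_i\|+\|P^{\perp}\varphi_i\|\big)\,
\mathfrak{M}_{j_i,j_i}^{1/2}\\
&\leq2^N\prod_{i=1}^{2N}\|\varphi_i\|\,\mathfrak{M}_{j_i,j_i}^{1/2}\ .
\end{align*}
\end{theorem}

\begin{proof}
The second inequality is clear. Let $v_1,\dots,v_p\in\mathbb{R}^p$ be the columns
of $\mathfrak{M}^{1/2}$. Pass to $\cH\otimes\mathbb{C}^p$, with complex conjugation
on the second factor, and to $H\otimes1$, $P\otimes1$ and
$\varphi_i\otimes v_{j_i}$. This reduces the claim to $p=1$, $\mathfrak{M}=1$. By
multilinearity, we may also assume that each $\varphi_i$ lies in $\fh_P$ or in
$\fh_P^{\perp}$.

By Lemma \ref{wick}, the Pfaffian is the Gaussian integral of
$\varphi_1^{(k_1)}\cdots\varphi_{2N}^{(k_{2N})}$. Up to a sign, this monomial is
$\prod_k(\xi_k\zeta_k)^{(k)}$, where $\xi_k$ and $\zeta_k$ collect the vectors at
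time $k$ lying in $\fh_P^{\perp}$ and in $\fh_P$, respectively. In the eigenbasis
of (\ref{bilinear}),
\[
T\doteq\cN\big(\e^{\tau q(H)}\big)
=\cN\Big(\prod_{j\in J}(1+\tau\lambda_j\bar\psi_j\psi_j)\Big)
=\prod_{j\in J}(1+\tau\lambda_j\mathfrak{n}_j)>0\ ,
\]
because distinct modes anticommute and $\tau|\lambda_j|<1$. Put $T_k\doteq T$ for
$k<n$ and $T_k\doteq1$ otherwise. By (\ref{action}), Theorem \ref{trace} and
(\ref{outside}), the Pfaffian equals
\[
\pm\frac{1}{\tr(T^n)}\tr\Big(\prod_{k=0}^{n_\beta-1}\cN(\xi_k)\,T_k\,\cN(\zeta_k)\Big)\ .
\]
The last trace contains $n$ factors $T$ and each $b(\varphi_i)$ exactly once. By
cyclicity and Lemma \ref{layers}, its modulus is at most
$\tr(T^n)\prod_i\|\varphi_i\|$.
\end{proof}

If $N$ of the vectors lie in $\fh_P^{\perp}$ and the others in $\fh_P$, the
Pfaffian is a determinant up to a sign. The theorem thus includes the determinant
bound with constant $1$ of \cite[Theorem 5.1]{ABPM}.

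\subsection{Summability on the Lattice}

\subsubsection{Setting}

Let $\mathrm{S}$ be a finite spin set. For $L\in[0,\infty]$, put
$\mathbb{X}_L\doteq(\mathbb{Z}^d\cap[-L,L]^d)\times\mathrm{S}\times\{+,-\}$ and
$\cH_L\doteq\ell^2(\mathbb{X}_L)$, with an involution $\fA$ acting site by site.
We write $x\in\mathbb{Z}^d$ for the site of $\bx\in\mathbb{X}_\infty$, $\fe_\bx$
for the canonical basis vector, and
$A_{\bx\by}\doteq\langle\fe_\bx,A\fe_\by\rangle$.

In the rest of the note, $H$ is a bounded self-dual Hamiltonian on $\cH_\infty$,
$H_L$ is its compression to $\cH_L$, and $\{P_L\}_{L<\infty}$ is an
\emph{arbitrary} family of basis projections diagonalizing the $H_L$. Define
\[
\fg\doteq\mathrm{dist}(0,\mathrm{spec}\,H)\geq0\ ,\qquad
\eta\doteq\tfrac14\max\{\pi/\beta,\fg\}\ ,\qquad
|t|_\beta\doteq\mathrm{dist}(t,\beta\mathbb{Z})\ ,
\]
and
$\tilde\alpha(u_1,u_2)\doteq|\min\{u_1,\beta\}-\min\{u_2,\beta\}|_\beta$. For fixed
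$\epsilon\in(0,1]$ and $\upsilon,\gimel\geq0$, the \emph{decay parameter} of
\cite{ABPM} is
\[
\omega_\gimel\doteq\limsup_{L'\to\infty}\limsup_{L\to\infty}\limsup_{n\to\infty}
\max_{\substack{0\leq k<n_\beta\\ \bx\in\mathbb{X}_{L'}}}
\tau\sum_{l=0}^{n_\beta-1}\sum_{\by\in\mathbb{X}_{L'}}
\e^{\gimel\tilde\alpha(\tau k,\tau l)+\upsilon|x-y|^\epsilon}
\big|C_{H_L,P_L}^{(n)}(k,l)_{\bx\by}\big|\ .
\]
We estimate it through the Green function
$G(t)\doteq\e^{-tH}(1+\e^{-\beta H})^{-1}$, $t\in[0,\beta]$. By the spectral
theorem,
\begin{equation}
G'=-HG\ ,\qquad G(0)+G(\beta)=1\ ,\qquad\|G(t)\|\leq\e^{-\fg|t|_\beta}\ .
\label{green}
\end{equation}

\subsubsection{Decay of the Green Function}

A \emph{weight} is an even subadditive function $w:\mathbb{Z}^d\to[0,\infty)$ with
$w(0)=0$. The quantity
\[
\mathbf{S}(w)\doteq\sup_{\bx}\sum_{\by}\big(\e^{w(x-y)}-1\big)|H_{\bx\by}|
\]
is convex in $w$ and vanishes at $w=0$.

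\begin{lemma}[Weighted bound on the Green function]\label{dyson}\mbox{}\newline
If $\mathbf{S}(w)\leq\eta$ then, for all $\bx\in\mathbb{X}_\infty$ and
$t\in[0,\beta]$,
\[
\Big(\sum_{\by}\e^{2w(x-y)}|G(t)_{\bx\by}|^2\Big)^{1/2}\leq10\,\e^{-\fg|t|_\beta/2}\ .
\]
\end{lemma}

\begin{proof}
Fix $\bx$ and $r>0$, and let $f$ be the multiplication by the bounded function
$f(y)\doteq\min\{w(y-x),r\}$. Since $|f(y)-f(z)|\leq w(y-z)$, the Schur test shows
that $V\doteq\e^fH\e^{-f}-H$ has norm at most $\mathbf{S}(w)\leq\eta$. The
function $\tilde G(t)\doteq\e^fG(t)\e^{-f}$ satisfies $\tilde G'=-(H+V)\tilde G$
and $\tilde G(0)+\tilde G(\beta)=1$. Integrate the $u$-derivative of
$G(t-u)\tilde G(u)$ over $[0,t]$ and that of $G(\beta+t-u)\tilde G(u)$ over
$[t,\beta]$. This gives the Dyson equation
\[
\tilde G(t)=G(t)-\int_0^tG(t-u)V\tilde G(u)\,\dd u
+\int_t^\beta G(\beta+t-u)V\tilde G(u)\,\dd u\ .
\]
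Hence, by (\ref{green}),
\begin{equation}
\|\tilde G(t)\|\leq\e^{-\fg|t|_\beta}
+\eta\int_0^\beta\e^{-\fg|t-u|_\beta}\|\tilde G(u)\|\,\dd u\ . \label{ineq}
\end{equation}
Let $c_0(t)\doteq\e^{-\fg t/2}+\e^{-\fg(\beta-t)/2}$, and let $c$ be the
$\beta$-periodic function equal to $c_0$ on $[0,\beta]$. Then $c\leq c_0$ on
$\mathbb{R}$, so $c(t-u)+c(t+u)\leq2\cosh(\fg u/2)\,c(t)$ for $t\in[0,\beta]$.
Therefore
\[
\eta\int_0^\beta\e^{-\fg|t-u|_\beta}c(u)\,\dd u
\leq\eta\,c(t)\int_0^{\beta/2}\big(\e^{-\fg u/2}+\e^{-3\fg u/2}\big)\dd u
\leq\eta\min\Big\{\beta,\frac{8}{3\fg}\Big\}c(t)\leq\frac45\,c(t)\ ,
\]
because both $\pi/4$ and $2/3$ are less than $4/5$. Moreover,
$\e^{-\fg|t|_\beta}\leq c(t)\leq2\e^{-\fg|t|_\beta/2}$. By (\ref{ineq}), the finite
number $M\doteq\max_t\|\tilde G(t)\|/c(t)$ satisfies $M\leq1+4M/5$, so $M\leq5$. As
$f(x)=0$, we obtain
$\|\e^fG(t)\fe_\bx\|=\|\tilde G(t)\fe_\bx\|\leq10\,\e^{-\fg|t|_\beta/2}$. Let
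$r\to\infty$ and use that $G(t)$ is self-adjoint.
\end{proof}

\subsubsection{Summability With and Without a Gap}

For $a\in\mathbb{R}$, put
\[
\Theta(a)\doteq\sup_{u_1\in[0,\beta+1)}\int_0^{\beta+1}
\e^{-a\tilde\alpha(u_1,u_2)}\,\dd u_2\ .
\]
Then $\Theta(0)=\beta+1$, and $\Theta(a)\leq1+2/a$ for $a>0$.

\begin{lemma}[From the Green function to the covariance]\label{reduce}\mbox{}\newline
Let $R,\gamma\geq0$. If
$\sum_{\by}\e^{\upsilon|x-y|^\epsilon}|G(t)_{\bx\by}|\leq R\,\e^{-\gamma|t|_\beta}$
for all $\bx$ and $t\in[0,\beta]$, then $\omega_\gimel\leq R\,\Theta(\gamma-\gimel)$.
\end{lemma}

\begin{proof}
Let $G_L$ be the Green function of $H_L$, $C\doteq C_{H_L,P_L}^{(n)}$ and
$t_k\doteq\tau\min\{k,n\}$. In (\ref{Ckl}), $Q_k=\e^{t_kH_L}+\mathcal{O}(1/n)$
uniformly in $k$. So, uniformly in $k,l$, we have $C(k,k)=\mathcal{O}(1)$ and
\begin{equation}
C(k,l)=\mathcal{O}(1/n)+
\begin{cases}
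G_L(t_l-t_k)&\text{for }k<l\ ,\\
-G_L(\beta+t_l-t_k)&\text{for }k>l\ ,
\end{cases}
\label{limit}
\end{equation}
on $\fh_{P_L}$. The same holds on $\fh_{P_L}^{\perp}$, because
$C(k,l)=-\fA C(l,k)^{\ast}\fA$ and $\fA G_L(t)\fA=G_L(\beta-t)$. The projection
$P_L$ has thus disappeared. In both lines of (\ref{limit}), the argument $t$ of
$G_L$ satisfies $|t|_\beta=\tilde\alpha(\tau k,\tau l)$.

Next, $H_L\to H$ strongly, with $\|H_L\|\leq\|H\|$. Approximating
$\e^{-tE}/(1+\e^{-\beta E})$ by polynomials on $[0,\beta]\times[-\|H\|,\|H\|]$
shows that $G_L(t)_{\bx\by}\to G(t)_{\bx\by}$ uniformly in $t$. At fixed $L'$, only
finitely many pairs $\bx,\by$ occur in $\omega_\gimel$. Up to errors that vanish as
$n\to\infty$ and then $L\to\infty$, we may therefore drop the term $l=k$ and
replace $C(k,l)$ by the corresponding value of $\pm G$. By hypothesis, what remains
is at most $R\,\tau\sum_l\e^{(\gimel-\gamma)\tilde\alpha(\tau k,\tau l)}$. This
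Riemann sum approximates the integral in $\Theta(\gamma-\gimel)$ uniformly in $k$,
since $\tilde\alpha$ is Lipschitz.
\end{proof}

For $\mu\geq0$, let $\mathbf{S}_\mu\doteq\mathbf{S}(\mu|\cdot|^\epsilon)$ and
$\mu_\ast\doteq\mu\min\{1,\eta/\mathbf{S}_\mu\}$, with $\eta/0\doteq\infty$ and
$\eta/\infty\doteq0$. Define also
\[
\mathbf{D}\doteq\sup_{t\in[0,\beta]}\sup_{\bx}\sum_{\by}
\e^{\upsilon|x-y|^\epsilon}|G(t)_{\bx\by}|\ ,\qquad
R(w)\doteq10\Big(2|\mathrm{S}|\sum_{x\in\mathbb{Z}^d}
\e^{2(\upsilon|x|^\epsilon-w(x))}\Big)^{1/2}.
\]

\begin{theorem}[Bounds on the decay parameter]\label{summable}\mbox{}\newline
For every family $\{P_L\}$ as above and every $\beta>0$:\newline
\emph{(i)} $\omega_0\leq(\beta+1)\,\mathbf{D}$.\newline
\emph{(ii)} If $\mathbf{S}(w)\leq\eta$, then $\mathbf{D}\leq R(w)$ and
$\omega_\gimel\leq R(w)\,\Theta(\fg/2-\gimel)$.\newline
\emph{(iii)} For every $\mu\geq0$, the weight $w=\mu_\ast|\cdot|^\epsilon$ is
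allowed in \emph{(ii)}, and
\[
R(w)\leq15\,|\mathrm{S}|\sum_{x\in\mathbb{Z}^d}\e^{(\upsilon-\mu_\ast)|x|^\epsilon}\ .
\]
\end{theorem}

\begin{proof}
(i) is Lemma \ref{reduce} with $\gamma=0$. By Lemma \ref{dyson} and the
Cauchy--Schwarz inequality, the hypothesis of Lemma \ref{reduce} holds with
$R=R(w)$ and $\gamma=\fg/2$, which proves (ii). For (iii), convexity gives
$\mathbf{S}(\mu_\ast|\cdot|^\epsilon)\leq\eta$, and the $\ell^2$-norm is at most
the $\ell^1$-norm.
\end{proof}

\begin{corollary}[Dependence on the temperature and on the gap]\label{scaling}\mbox{}\newline
Let $\mu,\sigma>0$ and $\theta\in[0,1)$. Assume that $\mathbf{S}_\mu\leq\sigma$ and
$\upsilon\leq\theta\mu_\ast$. There is $D<\infty$, depending only on
$d,|\mathrm{S}|,\epsilon,\mu,\sigma,\theta$, such that
\[
\mathbf{D}\leq D(1+\beta)^{d/2}\ ,\qquad\omega_0\leq D(1+\beta)^{1+d/2}\ ,
\]
and, if $\fg>2\gimel$,
\[
\omega_\gimel\leq D\big(1+\fg^{-1}\big)^{d/2}\big(1+(\fg/2-\gimel)^{-1}\big)\ .
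\]
\end{corollary}

\begin{proof}
Put $D_0\doteq\sup_{r\geq1}r\e^{\mu r^\epsilon/2}/(\e^{\mu r^\epsilon}-1)<\infty$,
$\kappa\doteq\eta/(D_0\sigma)$ and
$w_1(x)\doteq\min\{\kappa|x|,\mu|x|^\epsilon/2\}$. This is a weight, being concave
and increasing in $|x|$. Since
\[
\e^{w_1(x)}-1\leq w_1(x)\e^{w_1(x)}\leq\kappa D_0\big(\e^{\mu|x|^\epsilon}-1\big)\ ,
\]
we have $\mathbf{S}(w_1)\leq\eta$. By convexity,
$w\doteq\theta\mu_\ast|\cdot|^\epsilon+(1-\theta)w_1$ is allowed in Theorem
\ref{summable} (ii), and
\[
R(w)^2\leq200\,|\mathrm{S}|\sum_{x\in\mathbb{Z}^d}
\Big(\e^{-2(1-\theta)\kappa|x|}+\e^{-(1-\theta)\mu|x|^\epsilon}\Big)
=\mathcal{O}\big((1+\eta^{-1})^d\big)\ .
\]
Conclude with $\eta^{-1}=4\min\{\beta/\pi,\fg^{-1}\}$ and the bounds on $\Theta$.
\end{proof}

\begin{remark}[Comparison with the original estimates]\mbox{}\newline
Theorem 5.11 of \cite{ABPM} is Theorem \ref{summable} (i) with an extra factor
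$2(\mathbf{D}_{\mathcal{P}}+1)^2$. It assumes that the $P_L$ converge strongly to a
projection with finite weighted kernel norm $\mathbf{D}_{\mathcal{P}}$. Lemma 5.8
there bounds $\mathbf{D}$ as in (ii)--(iii), with $96$ instead of $15$ and
$\pi/(4\beta)\leq\eta$ instead of $\eta$. Theorem 5.13 there bounds $\omega_\gimel$
for one particular family $\{P_L\}$, with $152/(1-\e^{-\beta\fg/2})$ instead of $15$
and $\fg/4\leq\eta$ instead of $\eta$. The asymptotic estimates of \cite{ABPM} have
the exponents $1+d/\epsilon$ and $d$ where Corollary \ref{scaling} has $1+d/2$ and
$d/2$. Our parameter $\theta$ quantifies the margin in their hypotheses on
$\upsilon$.

Two points of notation in \cite{ABPM} are read as its proofs require. The arguments
of $\tilde\alpha$ in the decay parameter are the times $\beta k/n$, and the exponent
$\epsilon$ is the same on both sides of each estimate.
\end{remark}

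\end{document}
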